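\documentclass[11pt,a4paper]{article}

\usepackage{mathtools}
\usepackage{amssymb,amsthm}
\usepackage{enumerate}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmno}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fps}{[[\xi]]}
\newcommand{\define}[1]{\emph{#1}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ini}{in}
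\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\HolAlg}{HolAlg}

\title{A smooth syzygy theorem via formal exactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Oka's coherence theorem and Hilbert's syzygy theorem provide finite resolutions by vector bundles in analytic geometry. For smooth functions, both fail as stated. In this article, we prove that a complex of smooth vector bundles whose Taylor expansion at a point is exact is also exact on smooth sections near that point. This extends Malgrange's flatness theorem from analytic to arbitrary smooth coefficients, and it yields smooth versions of the theorems of Oka and Hilbert. As applications, we show that finitely presented VB-tepui are resolved by vector bundles, and that a smooth singular foliation locally admits a geometric resolution, and hence a universal Lie $\infty$-algebroid, if and only if it is finitely presented. This is the case for every closed singular foliation.
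\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A regular foliation of a manifold $M$ is a subbundle of $TM$, and its normal bundle is the quotient. For a singular foliation $\cF$, neither $\cF$ nor $\fX(M)/\cF$ need be the sections of a vector bundle, and there are two ways to recover a geometric object. The first is to let the rank jump. Garmendia, Miyamoto and Ryvkin \cite{GMR25} proved that the locally finitely generated, global and fiber-determined $C^\infty(M)$-modules are the sections of \define{VB-tepui}, which are locally quotients of vector bundles by smooth singular subbundles. The second is to replace one bundle by an exact sequence of bundles
\begin{equation*}
\cdots \to \Gamma(E_{-2}) \to \Gamma(E_{-1}) \to \cF \to 0,
\end{equation*}
called a \define{geometric resolution}. Laurent-Gengoux, Lavau and Strobl \cite{LLS20} showed that such a resolution carries a universal Lie $\infty$-algebroid, which is the source of the higher invariants of $\cF$.

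The first method applies to every singular foliation. The second requires a resolution to exist, and the known existence theorem \cite[Theorem 2.4]{LLS20} assumes that $\cF$ has real analytic generators in suitable charts. The difficulty is that the ring of smooth germs is neither Noetherian nor coherent. The relations among finitely many smooth functions need not be finitely generated, and a priori a new obstruction could appear at each step of a resolution.

In this article, we show that only the first step is obstructed. The reason is a general property of linear equations with smooth coefficients.

\begin{thmno}[Theorem \ref{thm:exact}]
Let $F$ and $G$ be matrices of smooth functions near $a\in\R^n$, with $FG=0$. Suppose that every formal solution of $Fh=0$ at $a$ has the form $Gu$ with $u$ a formal power series. Then, on a neighbourhood of $a$, every smooth solution of $Fh=0$ has the form $Gu$ with $u$ smooth.
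\end{thmno}

The hypothesis concerns the Taylor series of $F$ and $G$ at one point. Nothing is assumed about their zero sets, and the image of $F$ need not be closed. From this we obtain smooth counterparts of the theorems of Oka and Hilbert.

\begin{thmno}[Theorems \ref{thm:oka} and \ref{thm:syzygy}]
Let $F\colon E_1\to E_0$ be a morphism of smooth vector bundles over an $n$-manifold.
\begin{enumerate}[(a)]
\item If $F(\Gamma(E_1))$ is closed in $\Gamma(E_0)$, then the kernel sheaf of $F$ is locally finitely generated.
\item If the kernel sheaf of $F$ is locally finitely generated, then over every relatively compact open set the cokernel sheaf of $F$ has a resolution by vector bundles of length at most $n$.
\end{enumerate}
\end{thmno}

These results have the following geometric consequences.
\begin{itemize}
\item A singular foliation has local geometric resolutions if and only if it is finitely presented, and it then has a universal Lie $n$-algebroid over every relatively compact open set. This covers every singular foliation that is closed in $\fX(M)$ (Theorem \ref{thm:foliations}).
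\item Every finitely presented VB-tepui is resolved by vector bundles (Corollary \ref{cor:tepui}), and every finitely presented tepui algebroid is locally the truncation of an acyclic Lie $\infty$-algebroid of finite rank (Corollary \ref{cor:algebroids}).
\item Fiber-determinedness, the key hypothesis of the singular Serre-Swan theorem of \cite{GMR25}, can often be read off from Taylor series (Proposition \ref{prop:saturated}).
\end{itemize}

For analytic $F$ and $G$, the first theorem is Malgrange's theorem that smooth germs are flat over analytic germs \cite[Chapter VI]{Mal66}; see \cite{And19} for a proof by integral formulas. Tougeron and Merrien \cite{TM70,Tou72} extended Malgrange's results to pullbacks of analytic modules along sufficiently general smooth maps. Their arguments rest on stratifications and \L ojasiewicz inequalities, which are not available here (see Example \ref{ex:cantor}). On the formal side, Eisenbud \cite{Eis74} showed that exactness survives perturbations of high order, whereas we must also allow small perturbations of the terms of low order. To our knowledge, both theorems above are new for general smooth coefficients.

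Roughly speaking, we solve $Gu=h$ approximately on balls of radius a power of $\eta$, with a loss $\eta^{-c}$ and an error $\eta^{m-c}$, and then remove the error by an iteration of Nash-Moser type \cite{Mos61}. The main point is that the exponent $c$ depends neither on the ball nor on the order $m$. For polynomial matrices, uniform estimates of this kind go back to the work on the Ehrenpreis principle, see \cite[Section 7.6]{Hor90}. For smooth matrices, the Taylor coefficients at nearby points may live on infinitely many different scales. We organize these scales as the prime ideals of a valuation ring, and pass from each to the next using standard bases. The use of polydiscs adapted to a complex is in the spirit of Douady's privileged polydiscs \cite{Dou66}.

\subsection*{Overview}

In Section \ref{sec:formal} we study complexes of formal power series and prove the uniform estimate.

In Section \ref{sec:smooth} we deduce the two theorems above, and apply them to VB-tepui.

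In Section \ref{sec:foliations} we treat singular foliations and tepui algebroids.

\section{Complexes of formal power series}
\label{sec:formal}

\subsection{Preliminaries on standard bases}

\begin{defn}
A \define{complex} over a commutative ring $R$ is a pair $(F,G)$ of matrices over $R$, of sizes $q\times p$ and $p\times r$, with $FG=0$. Elements of $\ker F\subseteq R^p$ are called \define{relations} of $F$. The complex is \define{exact} if $\ker F=\im G$.
\end{defn}

Fix $n\geq 1$ and variables $\xi=(\xi_1,\dots,\xi_n)$. The \define{monomials} of $R\fps^q$ are the elements $\xi^\alpha\varepsilon_i$, where $\varepsilon_1,\dots,\varepsilon_q$ is the standard basis. We order them by the lexicographic order on $(|\alpha|,i,\alpha_1,\dots,\alpha_n)$. Each monomial has finitely many predecessors, and multiplication by $\xi^\beta$ preserves the order. For $f\neq 0$, we write $\ini(f)$ for the smallest monomial occurring in $f$, and we call $f$ \define{monic} if its coefficient is $1$. The next lemma is Hironaka's formal division, cf.\ \cite{BM87}.

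\begin{lem}\label{lem:division}
Let $f_1,\dots,f_s\in R\fps^q$ be monic. Every non-zero $g\in R\fps^q$ can be written as $g=\sum_j z_jf_j+g'$, where no monomial of $g'$ is divisible by any $\ini(f_j)$, and $\xi^\beta\ini(f_j)\geq\ini(g)$ for each monomial $\xi^\beta$ of $z_j$.
\end{lem}

\begin{proof}
Cancel the smallest term of $g$ that is divisible by some $\ini(f_j)$, by subtracting a multiple of $f_j$ by a single term, and repeat. The cancelled monomials increase strictly, so the process converges coefficientwise.
\end{proof}

Now let $K$ be a field and $P\subseteq K\fps^q$ a submodule. Monic elements $f_1,\dots,f_s\in P$ form a \define{standard basis} if, for each non-zero $g\in P$, some $\ini(f_j)$ divides $\ini(g)$. Standard bases exist by Dickson's lemma. When an element of $P$ is divided by a standard basis, the remainder $g'$ is zero. If $P=\im F$, we may take for a standard basis the columns of $FA$, with $A$ a \emph{polynomial} matrix, because truncating $A$ at a high order does not affect the initial terms. We will also use Krull's intersection theorem, in the form $P=\bigcap_L\big(P+(\xi)^LK\fps^q\big)$.

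\subsection{Monomial models}

A \define{system of weights} for a complex consists of positive integers $w=(w_1,\dots,w_n)$, and an integer $\wt(e)$ for each basis vector $e$ of its three free modules. The monomial $\xi^\alpha e$ then has weight $w\cdot\alpha+\wt(e)$. A matrix is \define{homogeneous of degree $j$} if it raises weights by $j$. Homogeneous matrices are polynomial, and every matrix $\Phi$ is uniquely a sum $\sum_j\Phi_j$ of homogeneous ones, with $\Phi_j=0$ for $j\ll0$. For a unit $t$, let $S_t$ be the operator that multiplies each monomial of weight $j$ by $t^j$, and put
\begin{equation*}
\Phi(t)\coloneqq S_t\Phi S_t^{-1}=\sum_j t^j\Phi_j .
\end{equation*}

After adding redundant generators, an exact complex becomes a perturbation of a complex of monomials. The relations in the following proof are those of Buchberger and Schreyer, see \cite[Chapter 15]{Eis95}.

\begin{lem}\label{lem:model}
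Let $V$ be a local ring with maximal ideal $\fm$ and residue field $K$. Let $(F,G)$ be a complex over $V\fps$ whose reduction is exact over $K\fps$. Then there are matrices $A,X,Z$ over $V[\xi]$, a system of weights for the complex $(\tilde F,\tilde G)$ defined by
\begin{equation}\label{eq:tilde}
\Pi\coloneqq\begin{pmatrix}1&A\end{pmatrix},\qquad \tilde F\coloneqq F\Pi,\qquad \tilde G\coloneqq\begin{pmatrix}GZ-AX\\ X\end{pmatrix},
\end{equation}
and homogeneous matrices $F^\circ,G^\circ$ of degree $0$ over $\mathbb Z[\xi]$, such that:
\begin{enumerate}[(a)]
\item the homogeneous components of degree $\leq0$ of $\tilde F-F^\circ$ and $\tilde G-G^\circ$ have coefficients in $\fm$;
\item $G^\circ H+H'F^\circ=1$ for some $\mathbb Z$-linear maps $H,H'$ that send each monomial to zero or to plus or minus a monomial.
\end{enumerate}
\end{lem}

Note that $\Pi\tilde G=GZ$, so that $\tilde F\tilde G=FGZ=0$.

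\begin{proof}
We may assume that $V=K$, and lift the coefficients of $A,X,Z$ arbitrarily at the end. Choose $A$ such that the columns $f_1,\dots,f_s$ of $FA$ form a standard basis of $\im F$, and put $\mu_j\coloneqq\ini(f_j)$. Denote the basis of the source of $\tilde F$ by $e_1,\dots,e_p,e_1',\dots,e_s'$. If $j<l$ and $\mu_j,\mu_l$ involve the same $\varepsilon_i$, let $\mu_{jl}$ be their least common multiple. Dividing $Fe_i$ and $\frac{\mu_{jl}}{\mu_j}f_j-\frac{\mu_{jl}}{\mu_l}f_l$ by the standard basis, we obtain relations of $\tilde F$ of the form
\begin{equation*}
R_i=e_i-\sum_\nu z^i_\nu e'_\nu,\qquad R_{jl}=\frac{\mu_{jl}}{\mu_j}e_j'-\frac{\mu_{jl}}{\mu_l}e_l'-\sum_\nu z^{jl}_\nu e_\nu',
\end{equation*}
where $\xi^\beta\mu_\nu>\mu_{jl}$ for each monomial $\xi^\beta$ of $z_\nu^{jl}$. Let $R$ be the matrix with these columns, and let $[R_i]$, $[R_{jl}]$ be the basis of its source.

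Choose an integer $\Lambda$ larger than $q$ and than the degrees of all $\mu_j$ and $\mu_{jl}$, and set
\begin{equation*}
\wt(\xi^\alpha\varepsilon_i)\coloneqq\Lambda^{n+1}|\alpha|+\Lambda^ni+\sum_\nu\Lambda^{n-\nu}\alpha_\nu .
\end{equation*}
If $\mu$ is one of the $\mu_j$ or $\mu_{jl}$, then expansion in base $\Lambda$ shows that every monomial larger than $\mu$ has larger weight than $\mu$. Give $e_i$ and $[R_i]$ the weight $-1$, give $e_j'$ the weight of $\mu_j$, and give $[R_{jl}]$ the weight of $\mu_{jl}$. Define
\begin{equation*}
F^\circ e_i\coloneqq0,\qquad F^\circ e_j'\coloneqq\mu_j,\qquad G^\circ[R_i]\coloneqq e_i,\qquad G^\circ[R_{jl}]\coloneqq\frac{\mu_{jl}}{\mu_j}e_j'-\frac{\mu_{jl}}{\mu_l}e_l'.
\end{equation*}
Then $\tilde F-F^\circ$ and $R-G^\circ$ only have components of positive degree.

If $(h,x)$ is a relation of $\tilde F$, then $h+Ax\in\ker F=\im G$. Hence $R$ has the form of $\tilde G$ in \eqref{eq:tilde}, for some matrices $X,Z$ of power series. Truncating $X$ and $Z$ at a high order changes $R$ only in positive degrees. This proves (a).

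For (b), let $\mu$ be a monomial. If it is divisible by some $\mu_j$, let $j(\mu)$ be the least such index, and put $H'\mu\coloneqq(\mu/\mu_{j(\mu)})e'_{j(\mu)}$. Otherwise put $H'\mu\coloneqq0$. Next, put $H(\xi^\beta e_i)\coloneqq\xi^\beta[R_i]$. Finally, for $\mu=\xi^\beta\mu_l$ and $j=j(\mu)$, put $H(\xi^\beta e_l')\coloneqq-(\mu/\mu_{jl})[R_{jl}]$ if $j<l$, and $H(\xi^\beta e_l')\coloneqq0$ if $j=l$. The identity $G^\circ H+H'F^\circ=1$ then holds on every monomial.
\end{proof}

We will use the homotopy in (b) through the next lemma, once over a non-archimedean field and once over $\R$.

\begin{lem}\label{lem:contraction}
Let $F,F^\circ\colon B_1\to B_0$ and $G,G^\circ\colon B_2\to B_1$ be bounded operators between Banach spaces over a complete valued field. Suppose that $G^\circ H+H'F^\circ=1$ for operators $H,H'$ of norm at most $1$, and that $\|F-F^\circ\|\leq\frac18$ and $\|G-G^\circ\|\leq\frac18$. Then for every $h\in B_1$ there is $v\in B_2$ with
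\begin{equation*}
\|v\|\leq2\|h\|,\qquad \|h-Gv\|\leq4\|Fh\|+8\|FG\|\,\|h\|.
\end{equation*}
\end{lem}

\begin{proof}
Put $h_0\coloneqq h$ and
\begin{equation*}
h_{i+1}\coloneqq h_i-GHh_i=H'Fh_i+(G^\circ-G)Hh_i+H'(F^\circ-F)h_i,
\end{equation*}
so that $\|h_{i+1}\|\leq\|Fh_i\|+\frac14\|h_i\|$. Put $v_i\coloneqq\sum_{j<i}Hh_j$ and $\delta\coloneqq\|Fh\|+2\|FG\|\,\|h\|$. Suppose that $\|h_j\|\leq2^{-j}\|h\|$ for all $j\leq i$. Then $\|v_i\|\leq2\|h\|$, and since $h_i=h-Gv_i$ we get $\|Fh_i\|\leq\delta$. If $\|h_i\|\leq4\delta$, we take $v=v_i$. Otherwise $\|h_{i+1}\|\leq\frac12\|h_i\|$, and we continue. If we never stop, then $v=\lim v_i$ satisfies $Gv=h$.
\end{proof}

\subsection{Exactness over a valuation ring}

Fix a non-principal ultrafilter on $\mathbb N$, and let ${}^*\R$ be the corresponding ultrapower of $\R$. It is a real closed field. Let $\cO\subset{}^*\R$ be the ring of elements bounded in absolute value by some integer. This is a valuation ring with residue field $\R$, and its ideals are convex and totally ordered by inclusion. For a prime ideal $\fq$, the localization $\cO_\fq$ consists of $0$ and of those $x$ with $1/x\notin\fq$, and its maximal ideal is $\fq$. We write $\kappa(\fq)\coloneqq\cO_\fq/\fq$.

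A positive infinitesimal $t$ determines a prime ideal $\fp_t$, with
\begin{equation*}
\fp_t=\{x\mid |x|\leq t^N\text{ for all }N\in\mathbb N\},\qquad \cO_{\fp_t}=\{x\mid |x|\leq t^{-N}\text{ for some }N\in\mathbb N\}.
\end{equation*}
The formula $v_t(x)\coloneqq\sup\{s\in\mathbb Q\mid |x|\leq t^s\}$ defines a real-valued valuation on $\kappa(\fp_t)$, with $v_t(t)=1$. This is Robinson's valued field \cite{LR75}.

\begin{prop}\label{prop:valuation}
Let $(F,G)$ be a complex over $\cO\fps$ whose reduction is exact over $\R\fps$. Then, for every prime ideal $\fn$ of $\cO$, the induced complex over $\kappa(\fn)\fps$ is exact.
\end{prop}

\begin{proof}
Call a prime $\fr$ \define{good} if the induced complex over $\kappa(\fr)\fps$ is exact. The maximal ideal is good. Let $\fq$ be the intersection of all good primes containing $\fn$. It is prime, being the intersection of a chain of primes.

We first show that $\fq$ is good. The field $K\coloneqq\kappa(\fq)$ is the union of the chain of local rings $(\cO/\fq)_\fr$, where $\fr$ runs over the good primes containing $\fn$. Suppose that $h\in K\fps^p$ is a relation of $F$ that is not in $\im G$. By Krull's theorem, there are an integer $L$ and a $K$-linear form $\ell$ on $K\fps^p$, depending only on the terms of degree $<L$, with $\ell(\im G)=0$ and $\ell(h)=1$. Let $FA$ be a standard basis of $\im F$ over $K$, with $A$ polynomial, and let $L'$ bound the degrees of its initial monomials. Let $h_0$ be the part of $h$ of degree $<L+L'$. Choose a good $\fr$ such that $V\coloneqq(\cO/\fq)_\fr$ contains the finitely many coefficients of $A$, $h_0$ and $\ell$.

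Since $Fh_0=F(h_0-h)$ has no terms of degree $<L+L'$, Lemma \ref{lem:division}, applied over $V$, gives $Fh_0=FAz+g'$, where $z$ has coefficients in $V$ and no terms of degree $<L$. We have $g'=0$, because $FA$ is a standard basis over $K$. Thus $h_1\coloneqq h_0-Az$ is a relation of $F$ over $V\fps$, with $\ell(h_1)=1$, while $\ell$ vanishes on $\im G$. Reducing modulo $\fr$, we find a relation over $\kappa(\fr)\fps$ that is not in $\im G$. This is a contradiction, so $\fq$ is good.

Now suppose that $\fq\neq\fn$. Apply Lemma \ref{lem:model} with $V=\cO_\fq$. The components of degree $\leq0$ of $\tilde F-F^\circ$ and $\tilde G-G^\circ$ vanish below some degree $-J\leq 0$, and they have finitely many non-zero coefficients, all in $\fq$. Since $\fq$ contains the roots of its positive elements, we can choose a positive $t\in\fq\smallsetminus\fn$ such that all these coefficients are at most $t^{J+1}$ in absolute value. Then $\fn\subseteq\fp_t\subsetneq\fq$. Moreover $v_t\geq0$ on $\cO_\fq$, because $t^s\in\fq$ for all rational $s>0$.

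Let $\hat K$ be the completion of $\kappa(\fp_t)$ for the absolute value $8^{-v_t}$, and let $\hat K\langle\xi\rangle$ be the Tate algebra of series whose coefficients tend to zero, with the supremum norm on coefficients. In $\tilde F(t)-F^\circ$ and $\tilde G(t)-G^\circ$, the coefficients of the component of degree $j$ have valuation at least $\max(j,1)$. So these matrices have entries in $\hat K\langle\xi\rangle$, and operator norm at most $\frac18$. Since $\tilde F(t)\tilde G(t)=0$, Lemma \ref{lem:contraction} shows that $(\tilde F(t),\tilde G(t))$ is exact over $\hat K\langle\xi\rangle$. The Tate algebra is Noetherian \cite[Section 5.2.6]{BGR84}, so its $(\xi)$-adic completion $\hat K\fps$ is flat over it. Conjugating by $S_t$, we conclude that $(\tilde F,\tilde G)$ is exact over $\hat K\fps$.

Let $h$ be a relation of $F$ over $\kappa(\fp_t)\fps$. Then $(h,0)=\tilde Gv$ for some $v$ with coefficients in $\hat K$, and applying $\Pi$ gives $h=GZv$. Applying a $\kappa(\fp_t)$-linear retraction $\hat K\to\kappa(\fp_t)$ to the coefficients of $Zv$, we see that $h\in\im G$ over $\kappa(\fp_t)\fps$. Thus $\fp_t$ is good, contradicting the definition of $\fq$.
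\end{proof}

\subsection{A uniform estimate}

For a real series $f=\sum f_\alpha\xi^\alpha$ and $\eta>0$, we put $\|f\|_\eta\coloneqq\sum|f_\alpha|\eta^{|\alpha|}$. For a polyradius $\rho=(\rho_1,\dots,\rho_n)$ we put $\|f\|_\rho\coloneqq\sum|f_\alpha|\rho^\alpha$. For vectors and matrices, we add the norms of the entries. These norms are submultiplicative. We write $f^{[m]}$ for the part of $f$ of degree $\leq m$.

\begin{prop}\label{prop:estimate}
Let $(F_0,G_0)$ be an exact complex over $\R\fps$. There is an integer $c\geq2$ with the following property. Let $(F,G)$ be a complex over $\R\fps$, of the same size, such that
\begin{equation}\label{eq:close}
\text{its coefficients of degree $\leq c$ differ from those of $(F_0,G_0)$ by less than $1/c$.}
\end{equation}
Let $m\geq0$ and $0<\eta\leq1/c$ satisfy $\|F^{[m]}\|_1\leq1/\eta$ and $\|G^{[m]}\|_1\leq1/\eta$. Then for every $h\in\R[\xi]^p$ there is $u\in\R\fps^r$ with
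\begin{equation}\label{eq:estimate}
\|u\|_{\eta^c}\leq\eta^{-c}\|h\|_\eta,\qquad \|h-G^{[m]}u\|_{\eta^c}\leq\eta^{-c}\|F^{[m]}h\|_\eta+\eta^{m-c}\|h\|_\eta .
\end{equation}
\end{prop}

\begin{proof}
Suppose not. Then for each $k\geq2$ there are $F_k,G_k,m_k,\eta_k$ that satisfy the hypotheses with $c=k$, and violate the conclusion with $c=k$. We have $m_k>k$, since otherwise $u=0$ satisfies \eqref{eq:estimate}. The sequences of coefficients of $(F_k,G_k)$ define a complex $(F,G)$ over $\cO\fps$, whose reduction is $(F_0,G_0)$. The sequence $(\eta_k)$ defines a positive infinitesimal $\bar\eta$. Below, ``almost all $k$'' refers to the ultrafilter.

By Proposition \ref{prop:valuation}, we may apply Lemma \ref{lem:model} with $V=\cO_{\fp_{\bar\eta}}$. Represent $A,X,Z$ by sequences $A_k,X_k,Z_k$ of real polynomial matrices of bounded degree. Define $\Pi_k,\tilde F_k,\tilde G_k$ by the formulas \eqref{eq:tilde}, using $F_k^{[m_k]},G_k^{[m_k]},A_k,X_k,Z_k$. Since $m_k\to\infty$, the coefficients of $\tilde F_k$ and $\tilde G_k$ represent those of $\tilde F$ and $\tilde G$. By the description of $V$ and the hypothesis on $\eta_k$, there is an integer $c_0\geq0$ such that
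\begin{equation*}
\|\Pi_k\|_1,\ \|Z_k\|_1,\ \|\tilde F_k\|_1,\ \|\tilde G_k\|_1\leq\eta_k^{-c_0}\qquad\text{for almost all }k.
\end{equation*}
Put $t_k\coloneqq\eta_k^{c_0+1}$. The components of positive degree contribute at most $t_k\eta_k^{-c_0}=\eta_k$ to $\|\tilde F_k(t_k)-F^\circ\|_1$. The remaining components involve a fixed finite set of coefficients, which represent elements of $\fp_{\bar\eta}$. So they also contribute at most $\eta_k$, for almost all $k$. The same applies to $\tilde G_k$. Hence, for almost all $k$,
\begin{equation}\label{eq:small}
\eta_k\leq\tfrac1{16},\qquad\|\tilde F_k(t_k)-F^\circ\|_1\leq\tfrac18,\qquad\|\tilde G_k(t_k)-G^\circ\|_1\leq\tfrac18 .
\end{equation}

Fix such a $k$, and drop it from the notation. Put $\|f\|_*\coloneqq\|S_tf\|_1$ for vectors $f$, and $\rho\coloneqq(t^{w_1},\dots,t^{w_n})$. The weights do not depend on $k$, so there is an integer $c_1$, independent of $k$, with
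\begin{equation*}
\eta^{c_1}\leq\rho_i\leq\eta,\qquad \eta^{c_1}\|f\|_\rho\leq\|f\|_*\leq\eta^{-c_1}\|f\|_\rho .
\end{equation*}
We have $\tilde F\tilde G=F^{[m]}G^{[m]}Z$, and $F^{[m]}G^{[m]}$ has no terms of degree $\leq m$. Therefore $\|\tilde F\tilde G\|_\rho\leq\eta^{m-1-c_0}$, and the operator norm of $\tilde F\tilde G$ for $\|\cdot\|_*$ is at most $\eta^{m-1-c_0-2c_1}$. The maps $H$ and $H'$ have norm at most $1$ for $\|\cdot\|_1$. By \eqref{eq:small}, we may apply Lemma \ref{lem:contraction} to $\tilde F(t)$, $\tilde G(t)$ and the vector $S_t(h,0)$. Conjugating back by $S_t$, we obtain $v$ with
\begin{equation*}
\|v\|_\rho\leq2\eta^{-2c_1}\|h\|_\rho,\qquad
\|(h,0)-\tilde Gv\|_\rho\leq4\eta^{-2c_1}\|F^{[m]}h\|_\rho+8\eta^{m-1-c_0-4c_1}\|h\|_\rho .
\end{equation*}
Put $u\coloneqq Zv$, so that $h-G^{[m]}u=\Pi\big((h,0)-\tilde Gv\big)$. Then \eqref{eq:estimate} holds for every $c\geq2c_0+4c_1+2$. This bound depends neither on $h$ nor on $k$, so taking $k$ larger than it gives a contradiction.
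\end{proof}

\begin{cor}\label{cor:open}
Every complex $(F,G)$ satisfying \eqref{eq:close} is exact over $\R\fps$.
\end{cor}

\begin{proof}
Let $Fh=0$. Fix $l$ and $m>c(l+1)$. Apply \eqref{eq:estimate} to $h^{[m]}$, and let $\eta\to0$. As $F^{[m]}h^{[m]}$ has no terms of degree $\leq m$, the coefficients of degree $\leq l$ of $h-Gu$ are $O(\eta^{m-c-cl})$, and tend to zero. Subspaces of a finite-dimensional space are closed, so $h\in\im G+(\xi)^{l+1}\R\fps^p$. We conclude by Krull's theorem.
\end{proof}

\section{A smooth syzygy theorem}
\label{sec:smooth}

From now on, $M$ is a smooth manifold of dimension $n\geq1$, and $\cC$ is its sheaf of smooth functions. We identify vector bundles with their sheaves of sections. In a chart, $T_af\in\R\fps$ denotes the Taylor series of $f$ at $a$.

\subsection{From formal to smooth exactness}

\begin{defn}
Let $G\colon E_2\to E_1$ and $F\colon E_1\to E_0$ be vector bundle morphisms over $M$, with $FG=0$. We call $(F,G)$ \define{formally exact} at $a\in M$ if, in a chart and local trivializations, $(T_aF,T_aG)$ is exact over $\R\fps$.
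\end{defn}

\begin{thm}\label{thm:exact}
If $(F,G)$ is formally exact at $a$, then there is a neighbourhood $U$ of $a$ such that $(F,G)$ is formally exact at every point of $U$, and the sequence
\begin{equation*}
\Gamma(U',E_2)\xrightarrow{\ G\ }\Gamma(U',E_1)\xrightarrow{\ F\ }\Gamma(U',E_0)
\end{equation*}
is exact for every open $U'\subseteq U$. Moreover, there is an integer $c$ such that the same holds for every smooth complex $(F',G')$ that is sufficiently close to $(F,G)$ in the $C^c$-norm on $U$.
\end{thm}

We work in a chart and in trivializations. Let $c$ be given by Proposition \ref{prop:estimate} for $(T_aF,T_aG)$. Let $U$ be a ball around $a$ on which the Taylor coefficients of degree $\leq c$ of $(F,G)$ stay within $1/(2c)$ of their values at $a$. Then \eqref{eq:close} holds for the Taylor series at every point of $U$, both for $(F,G)$ and for all $C^c$-close complexes. This is the only property that we will use, so the last assertion needs no separate treatment. Formal exactness on $U$ is Corollary \ref{cor:open}.

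Fix an open ball $B$ with $\overline B\subset U$, and write $|f|_l$ for the supremum on $B$ of the derivatives of $f$ of order $\leq l$. We first construct approximate solutions.

\begin{lem}\label{lem:step}
There are an integer $N\geq2$, constants $C_l>0$ for $l\geq0$, and constants $\theta_m\in(0,\frac12]$ for $m\geq1$, with the following property. Let $h\in C_c^\infty(B)^p$ satisfy $Fh=0$. Let $m\geq1$ and $0<\eta\leq\theta_m$, with $\eta<\dist(\supp h,\partial B)$. Then there is $u\in C_c^\infty(B)^r$, supported within distance $\eta$ of $\supp h$, such that
\begin{align}
|u|_l&\leq C_l\,\eta^{-N(l+1)}\big(|h|_0+\eta^m|h|_m\big)\qquad\text{for all }l\geq0,\label{eq:size}\\
|h-Gu|_0&\leq\eta^{m-N}|h|_m.\label{eq:error}
\end{align}
\end{lem}

\begin{proof}
The notation $\lesssim_m$ hides constants that depend on $m$, $F$ and $G$, but not on $h$, $\eta$ or the point of $B$. For $\theta_m$ small, Proposition \ref{prop:estimate} applies to $(T_bF,T_bG)$ for all $b\in B$ and $\eta\leq\theta_m$. Write $F_b,G_b,h_b$ for the Taylor polynomials of degree $m$ at $b$. The interpolation inequality between derivatives, and the fact that $F_bh_b$ has no terms of degree $\leq m$, give
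\begin{equation*}
\|h_b\|_\eta\lesssim_m|h|_0+\eta^m|h|_m,\qquad\|F_bh_b\|_\eta\lesssim_m\eta^{m+1}|h|_m .
\end{equation*}
Put $\delta\coloneqq\eta^c$. By \eqref{eq:estimate}, there is a series $u_b$ with
\begin{equation}\label{eq:local}
\|u_b\|_\delta\lesssim_m\eta^{-c}\big(|h|_0+\eta^m|h|_m\big),\qquad\|h_b-G_bu_b\|_\delta\lesssim_m\eta^{m-c}|h|_m .
\end{equation}
We regard $u_b,h_b,G_b$ as functions of $x=b+\xi$ on the ball $|x-b|\leq\delta/2$. There, the derivatives of order $l$ of $u_b$ are bounded by $\delta^{-l}\|u_b\|_\delta$ times a constant depending only on $l$ and $n$. If this ball lies in $B$, then on it Taylor's formula and \eqref{eq:local} give
\begin{equation}\label{eq:localerror}
|h-Gu_b|\leq|h-h_b|+|h_b-G_bu_b|+|(G_b-G)u_b|\lesssim_m\eta^{m-c}|h|_m .
\end{equation}

Take a partition of unity on $\R^n$ made of the lattice translates of one bump function, and rescale it by $\delta$. We may arrange that the resulting functions $\chi_\nu$ have supports of diameter at most $\delta/2$. These supports overlap a bounded number of times, and the derivatives of order $l$ of $\chi_\nu$ are $O(\delta^{-l})$. For each $\nu$ such that $\supp\chi_\nu$ meets $\supp h$, choose a point $b_\nu$ in the intersection. Summing over these $\nu$, put
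\begin{equation*}
u\coloneqq\sum_\nu\chi_\nu u_{b_\nu},\qquad\text{so that}\qquad h-Gu=\sum_\nu\chi_\nu\,(h-Gu_{b_\nu}).
\end{equation*}
Decrease $\theta_m$ so that the constants hidden in \eqref{eq:local} and \eqref{eq:localerror} are at most $1/\theta_m$. Then \eqref{eq:size} and \eqref{eq:error} hold with $N=c+1$, and with constants $C_l$ that do not depend on $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
By a partition of unity, it suffices to solve $Gu=h$ when $Fh=0$ and $h$ has compact support in a ball $B$ as above. We may assume that $|h|_0\leq\frac12$. Choose $L_l$ such that $|Gu|_l\leq L_l|u|_l$ for all $u$, and put $D_l\coloneqq|h|_l+2L_lC_l$.

Let $m_0\coloneqq2N+4$. Choose $\eta_0>0$ with $2\eta_0<\dist(\supp h,\partial B)$, and so small that \eqref{eq:choice} below holds for $k=0$. Put $\eta_{k+1}\coloneqq\eta_k^{2N}$. Since $\eta_k$ decreases to $0$, there is a non-decreasing sequence $m_k$, tending to infinity slowly enough that
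\begin{equation}\label{eq:choice}
\eta_k\leq\theta_{m_k}\qquad\text{and}\qquad D_{m_k}\leq\eta_k^{-1/2}\qquad\text{for all }k.
\end{equation}
Put $h_0\coloneqq h$. Given $h_k$, let $u_k$ be obtained from Lemma \ref{lem:step} with parameters $m_k$ and $\eta_k$, and put $h_{k+1}\coloneqq h_k-Gu_k$. We have $Fh_{k+1}=0$ because $FG=0$. The condition on supports holds at every step, because $\sum\eta_k\leq2\eta_0$.

We claim that $\sigma_k\coloneqq|h_k|_0+\eta_k^{m_k}|h_k|_{m_k}$ is at most $1$ for all $k$. Suppose that $\sigma_j\leq1$ for all $j<k$. Then \eqref{eq:size} gives
\begin{equation*}
|h_k|_l\leq|h|_l+L_lC_l\sum_{j<k}\eta_j^{-N(l+1)}\leq D_l\,\eta_k^{-(l+1)/2},
\end{equation*}
because for $k\geq1$ the sum is at most twice its last term, and $\eta_{k-1}^N=\eta_k^{1/2}$. By \eqref{eq:choice}, it follows that
\begin{equation}\label{eq:high}
|h_k|_{m_k}\leq\eta_k^{-m_k/2-1}.
\end{equation}
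In particular $\sigma_0\leq\frac12+\eta_0^{m_0/2-1}\leq1$. If $\sigma_j\leq1$ for all $j\leq k$, then \eqref{eq:high} holds for both $k$ and $k+1$, and with \eqref{eq:error} we obtain
\begin{equation}\label{eq:sigma}
\sigma_{k+1}\leq\eta_k^{m_k/2-N-1}+\eta_{k+1}^{m_{k+1}/2-1}\leq2\eta_k^{m_k/2-N-1}\leq2\eta_k\leq1 .
\end{equation}
This proves the claim, and shows that $h_k\to0$ uniformly. Finally, \eqref{eq:size} and \eqref{eq:sigma} give
\begin{equation*}
|u_{k+1}|_l\leq2C_l\,\eta_k^{\,m_k/2-N-1-2N^2(l+1)} .
\end{equation*}
For each fixed $l$, the exponent tends to infinity with $k$. Hence $u\coloneqq\sum u_k$ converges in $C^\infty$, has compact support in $B$, and satisfies $Gu=h$.
\end{proof}

Applying the theorem at each position of a Koszul complex, we obtain:

\begin{cor}\label{cor:koszul}
If the Taylor series at $a$ of smooth functions $f_1,\dots,f_k$ form a regular sequence in $\R\fps$, then the Koszul complex of $f_1,\dots,f_k$ over $\cC$ is exact in positive degrees near $a$.
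\end{cor}

\begin{rk}
Theorem \ref{thm:exact} has no inhomogeneous analogue. For $f=y^2+e^{-1/x^2}$, the equation $fu=e^{-1/x^2}$ has a formal solution at every point of $\R^2$, but no continuous solution near the origin. The converse of the theorem also fails: the complex $(e^{-1/x^2},0)$ on $\R$ is exact, but not formally exact at $0$.
\end{rk}

\subsection{Coherence and finite resolutions}

We say that the \define{formal relations of $F$ lift} at $a$ if every relation of $T_aF$ is the Taylor series of a germ of a smooth relation of $F$. This holds if $F$ is analytic, because $\R\fps$ is flat over the ring of convergent series. The next lemma belongs to Tougeron's theory of closed modules \cite[Chapter V]{Tou72}; we include a short proof.

\begin{lem}\label{lem:lift}
Let $U\subseteq\R^n$ be open. If $F\colon C^\infty(U)^p\to C^\infty(U)^q$ has closed image, then the formal relations of $F$ lift at every $a\in U$.
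\end{lem}

\begin{proof}
By Borel's theorem, a given relation of $T_aF$ is $T_ah$ for some smooth $h$, and then $Fh$ is flat at $a$. Let $\chi$ be a bump function equal to $1$ near $0$, and put $\chi_i(x)\coloneqq\chi(i(x-a))$ for large $i$. By flatness, $F(\chi_ih)=\chi_iFh\to0$ in $C^\infty(U)^q$. By the open mapping theorem, $F(\chi_ih)=Fk_i$ for some sequence $k_i\to0$. So the $\chi_ih-k_i$ are smooth relations, whose Taylor series converge coefficientwise to $T_ah$. The Taylor series of smooth relations form a submodule of $\R\fps^p$. By Krull's theorem, this submodule is closed under coefficientwise limits, so it contains $T_ah$.
\end{proof}

\begin{thm}\label{thm:oka}
Let $F$ be a morphism of smooth vector bundles whose formal relations lift at $a$. Then the kernel sheaf of $F$ is finitely generated near $a$. In particular, if $F$ has closed image on sections, then its kernel sheaf is locally finitely generated.
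\end{thm}

\begin{proof}
Since $\R\fps$ is Noetherian, $\ker T_aF$ has finitely many generators. Lift them to smooth relations near $a$, and let $G$ be the matrix with these columns. Then $(F,G)$ is formally exact at $a$, and Theorem \ref{thm:exact} applies.

For the last assertion, it remains to note that closedness of the image passes to open subsets $U$, so that Lemma \ref{lem:lift} applies in charts. Indeed, if $g$ is a limit of elements of $\im F$ over $U$, then $\chi g\in\im F$ for every $\chi\in C^\infty_c(U)$, and a partition of unity shows that $g\in\im F$ over $U$.
\end{proof}

\begin{defn}
A sheaf $Q$ of $\cC$-modules is \define{finitely presented} if it is locally the cokernel of a matrix $F\colon\cC^p\to\cC^q$. We call it
\begin{itemize}
\item \define{2-presented} if, locally, $F$ can be chosen with finitely generated kernel sheaf;
\item \define{Fr\'echet} if, locally, $F$ can be chosen with closed image on sections.
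\end{itemize}
\end{defn}

By Schanuel's lemma, if $Q$ is 2-presented, then the kernel of any surjection from a vector bundle onto $Q$ is finitely presented. If $Q$ is Fr\'echet, then every local presentation has closed image, since the quotient topology on $Q(U)$ does not depend on the choice of generators.

\begin{thm}\label{thm:syzygy}
For a sheaf $Q$ of $\cC$-modules on an $n$-manifold, the following are equivalent:
\begin{enumerate}[(i)]
\item $Q$ is 2-presented;
\item over every relatively compact open subset, there is an exact sequence of sheaves
\begin{equation*}
0\to E_n\to\dots\to E_1\to E_0\to Q\to0
\end{equation*}
in which the $E_i$ are vector bundles of finite rank.
\end{enumerate}
The surjection $E_0\to Q$ may be prescribed. If $Q$ is finitely presented and Fr\'echet, then (i) and (ii) hold, and the resolution is formally exact at $E_1,\dots,E_n$ at every point.
\end{thm}

\begin{proof}
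Clearly (ii) implies (i). Assume (i), and let $\Omega$ be relatively compact. A locally finitely generated sheaf is a quotient of a trivial bundle near $\overline\Omega$, as one sees by multiplying local generators by cutoff functions. We use this finitely many times, shrinking the neighbourhood of $\overline\Omega$ each time.

Choose a surjection $E_0\to Q$, or take the prescribed one. Its kernel is finitely presented, so we can choose $d_1\colon E_1\to E_0$ onto this kernel, and then $d_2\colon E_2\to E_1$ onto $\ker d_1$. The image of $d_2$ on sections is the kernel of a continuous map, so it is closed. By Theorem \ref{thm:oka}, the sheaf $\ker d_2$ is locally finitely generated, and we can choose $d_3$ onto it. The image of $d_3$ is again a kernel, and we continue in this way up to $d_{n+1}$.

The sheaf $S\coloneqq\im d_n$ is finitely presented. By Hadamard's lemma, the maximal ideal of the local ring $\cC_a$ is generated by a regular sequence of $n$ coordinate functions. So the residue field $\R$ has a Koszul resolution of length $n$, and
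\begin{equation*}
\Tor_1^{\cC_a}(S_a,\R)\cong\Tor_{n+1}^{\cC_a}(Q_a,\R)=0 .
\end{equation*}
A finitely presented module over a local ring with this property is free. Hence $S$ is a vector bundle, and replacing $E_n$ by $S$ gives (ii).

If $Q$ is finitely presented and Fr\'echet, then (i) holds by Theorem \ref{thm:oka}. In this case every $d_i$, including $d_1$, locally has closed image. By Lemma \ref{lem:lift}, each formal relation of $d_i$ is the Taylor series of a smooth relation, and the latter lies in $\im d_{i+1}$ (with $d_{n+1}=0$). This is formal exactness.
\end{proof}

\begin{ex}\label{ex:sharp}
The length $n$ is optimal, since the skyscraper sheaf $\R$ at $a$ has $\Tor_n^{\cC_a}(\R,\R)\neq0$. Finite presentation of $Q$ alone is not enough. To see this, let $\chi\in C^\infty(\R)$ vanish exactly on $(-\infty,0]$, and let $Q=\cC/(\chi)$. The relations of $\chi$ are the functions vanishing on $[0,\infty)$. Their stalk at $0$ is non-zero and is unchanged under multiplication by $x$, so by Nakayama's lemma it is not finitely generated. This example appears in \cite{LLS20} for the foliation generated by $\chi\partial_x$.
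\end{ex}

\subsection{Resolutions of VB-tepui}

We recall what we need from \cite{GMR25}. A \define{smooth singular subbundle} $D$ of a vector bundle $V$ is a family of subspaces $D_x\subseteq V_x$ such that each vector of $D$ lies on a smooth section of $V$ with values in $D$. The VB-tepui over $M$ are the diffeological bundles of vector spaces that are locally of the form $V/D$, and one has $\Gamma(V/D)=\Gamma(V)/\Gamma(D)$. The singular Serre-Swan theorem of \cite[Section 2.2]{GMR25} says that taking sections is an equivalence between VB-tepui and locally finitely generated sheaves that are \define{fiber-determined}. This means that a section is zero as soon as its class in every fiber $Q_x/\fm_xQ_x$ is zero, where $\fm_x$ is the maximal ideal of $\cC_x$.

We call a VB-tepui \define{finitely presented} if its sheaf of sections is. Equivalently, in the local models $V/D$, the sheaf of sections of $D$ is locally finitely generated.

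\begin{cor}\label{cor:tepui}
A VB-tepui over an $n$-manifold has a resolution by vector bundles over every relatively compact open subset if and only if it is finitely presented. The resolution may then be chosen of length at most $n$.
\end{cor}

\begin{proof}
The submodule $\Gamma(D)\subseteq\Gamma(V)$ is defined by pointwise linear conditions, so it is closed. Thus the sheaf of sections of a finitely presented VB-tepui is Fr\'echet, and Theorem \ref{thm:syzygy} applies. The converse is immediate.
\end{proof}

Theorem \ref{thm:exact} also lets us recognize VB-tepui from their Taylor series.

\begin{prop}\label{prop:saturated}
Let $G\colon W\to V$ be a morphism of vector bundles, of rank at most $k$ at every point. Suppose that $T_aG$ has rank $k$ over the fraction field of $\R\fps$, and that its cokernel is torsion-free. Then, near $a$, a section $h$ of $V$ lies in $G(\Gamma(W))$ if and only if $h(x)\in G(W_x)$ at all points $x$ where $G$ has rank $k$. In particular, near $a$, the cokernel sheaf of $G$ is the sheaf of sections of the VB-tepui $V/G(W)$.
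\end{prop}

\begin{proof}
Define $F\colon V\to\operatorname{Hom}(\Lambda^kW,\Lambda^{k+1}V)$ by
\begin{equation*}
F(h)(w_1\wedge\dots\wedge w_k)\coloneqq Gw_1\wedge\dots\wedge Gw_k\wedge h .
\end{equation*}
The bound on the rank gives $FG=0$, and the pointwise condition in the statement is equivalent to $Fh=0$. A formal relation of $F$ at $a$ lies in the span of the columns of $T_aG$ over the fraction field. Since the cokernel is torsion-free, it lies in $\im T_aG$. So $(F,G)$ is formally exact at $a$, and Theorem \ref{thm:exact} gives $\ker F=\im G$ near $a$.
\end{proof}

\section{Singular foliations and tepui algebroids}
\label{sec:foliations}

\subsection{Geometric resolutions}

A \define{singular foliation} is a locally finitely generated subsheaf of modules $\cF$ of the sheaf $\fX$ of vector fields, stable under the Lie bracket \cite{AS09,LLR24}. It is the sheaf of sections of a VB-tepui, its holonomy algebroid $\HolAlg(\cF)$ \cite[Section 3.1]{GMR25}. We call $\cF$ \define{closed} if $\cF(M)$ is closed in $\fX(M)$.

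A \define{geometric resolution} of $\cF$ is an exact sequence of sheaves $\cdots\to E_{-2}\to E_{-1}\to\cF\to0$, with vector bundles $E_{-i}$ of finite rank. It has \define{length at most $n$} if $E_{-i}=0$ for $i>n$. A \define{universal Lie $\infty$-algebroid} of $\cF$ is a Lie $\infty$-algebroid whose underlying complex is a geometric resolution; for length at most $n$, one speaks of a universal Lie $n$-algebroid. By \cite[Theorem 2.7 and Corollary 2.9]{LLS20}, every geometric resolution carries such a structure, and any two universal Lie $\infty$-algebroids of $\cF$ are homotopy equivalent.

\begin{thm}\label{thm:foliations}
For a singular foliation $\cF$ on an $n$-manifold, the following are equivalent:
\begin{enumerate}[(i)]
\item $\cF$, or equivalently $\HolAlg(\cF)$, is finitely presented;
\item every point has a neighbourhood on which $\cF$ has a geometric resolution, possibly of infinite length;
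\item over every relatively compact open subset, $\cF$ has a geometric resolution of length at most $n$;
\item over every relatively compact open subset, $\cF$ has a universal Lie $n$-algebroid.
\end{enumerate}
These conditions hold if $\cF$ is closed.
\end{thm}

\begin{proof}
If (i) holds, then $Q\coloneqq\fX/\cF$ is 2-presented. Theorem \ref{thm:syzygy}, with the prescribed surjection $TM\to Q$, gives (iii). By the result of \cite{LLS20} just recalled, (iii) implies (iv). The implications from (iv) to (ii) and from (ii) to (i) are immediate.

The sheaf $Q$ is always finitely presented. If $\cF$ is closed, then the cutoff argument in the proof of Theorem \ref{thm:oka} shows that $\cF(U)$ is closed for all open $U$. So $Q$ is Fr\'echet, and Theorem \ref{thm:syzygy} applies again.
\end{proof}

\begin{rk}
Foliations with real analytic generators in suitable charts satisfy (i), by Theorem \ref{thm:oka}, so we recover \cite[Theorem 2.4]{LLS20}. Any singular foliation defined by pointwise linear conditions on jets of vector fields is closed. This includes every singular foliation that consists of all vector fields tangent to its leaves.
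\end{rk}

The homology of the complex of fibers $\cdots\to E_{-2}|_a\to E_{-1}|_a\to T_aM$, in negative degrees, underlies the isotropy Lie $\infty$-algebra of $\cF$ at $a$ \cite{LLS20}. Let $T_a\cF\subseteq\R\fps^n$ be the module of Taylor series of elements of $\cF$.

\begin{cor}
If $\cF$ is closed, then the homology of this complex at $E_{-i}|_a$ is $\Tor_i^{\R\fps}(\R\fps^n/T_a\cF,\R)$. In particular, it depends only on the Taylor series of $\cF$ at $a$.
\end{cor}

\begin{proof}
The homology does not depend on the geometric resolution. By the last assertion of Theorem \ref{thm:syzygy}, the Taylor series of the resolution constructed there form a free resolution of $\R\fps^n/T_a\cF$.
\end{proof}

We next give a condition on $T_a\cF$ which forces $\cF$ to be closed near $a$. Following the usage for holomorphic foliations, we call $T_a\cF$ \define{saturated} if $\R\fps^n/T_a\cF$ is torsion-free.

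\begin{cor}
Suppose that $T_a\cF$ is saturated of rank $k$, and that the leaves near $a$ have dimension at most $k$. Then, near $a$, the foliation $\cF$ consists of all vector fields tangent to its leaves, and it has a universal Lie $n$-algebroid. Moreover, near $a$, the sheaf $\fX/\cF$ is the sheaf of sections of the normal VB-tepui of \cite[Section 3.3]{GMR25}, that is, of the quotient of $TM$ by the tangent spaces to the leaves.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:saturated} to a morphism $G\colon W\to TM$ given by local generators of $\cF$, and then apply Theorem \ref{thm:foliations}.
\end{proof}

\begin{ex}\label{ex:cantor}
Let $\varphi(x,s)$ be a smooth function on $\R^k\times\R^l$ such that, for each $s$, all critical points of $\varphi(\cdot,s)$ have finite Milnor number. Put $\varphi_i\coloneqq\partial\varphi/\partial x_i$, and let $\cF$ be the sheaf of vector fields $\sum h_i\partial_{x_i}$ that annihilate $\varphi$. At a common zero $(x_0,s_0)$ of the $\varphi_i$, their Taylor series together with the components of $s-s_0$ form a system of parameters, and hence a regular sequence. By Corollary \ref{cor:koszul}, the sheaf $\cF$ is a singular foliation generated by the vector fields $\varphi_i\partial_{x_j}-\varphi_j\partial_{x_i}$, and the Koszul complex is a geometric resolution.

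For instance, take $k\geq2$, $l=1$ and $\varphi=\sum_i\big(x_i^3/3+\psi_i(s)x_i\big)$, where the $\psi_i\geq0$ vanish exactly on a Cantor set $C$. The zero-dimensional leaves then form the set $\{0\}\times C$. This set is not locally connected, so $\cF$ has no real analytic generators in any chart that meets it. Since the $\psi_i$ are flat on $C$, the functions $\varphi_i=x_i^2+\psi_i(s)$ satisfy no \L ojasiewicz inequality with respect to their common zero set.
\end{ex}

\subsection{Tepui algebroids}

A \define{tepui algebroid} is a VB-tepui $A$ with an anchor $A\to TM$ and a Lie bracket on $\Gamma(A)$ satisfying the Leibniz identity. In \cite[Section 3.1]{GMR25}, it is shown that a Lie $\infty$-algebroid $E$ of finite rank has a \define{truncation} $E_{-1}/l_1(E_{-2})$, which is a tepui algebroid. Call $E$ a \define{resolution} of $A$ if its truncation is $A$ and the sequence of sheaves $\cdots\to E_{-2}\to E_{-1}\to A\to0$ is exact. We can now say which tepui algebroids arise in this way.

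\begin{cor}\label{cor:algebroids}
A tepui algebroid $A$ over an $n$-manifold is locally resolved by a Lie $\infty$-algebroid of finite rank if and only if it is finitely presented. In that case, it is locally resolved by a Lie $(n+1)$-algebroid.
\end{cor}

\begin{proof}
The condition is clearly necessary. Conversely, let $A$ be finitely presented. By Corollary \ref{cor:tepui}, each point has a neighbourhood $U$ on which $\Gamma(U,A)$ has a resolution by at most $n+1$ finitely generated free $C^\infty(U)$-modules. By \cite[Section 2]{LL22}, every free resolution of a Lie-Rinehart algebra carries a Lie $\infty$-algebroid structure, whose unary bracket is the differential, and which induces the given bracket and anchor. Since $\Gamma(U,A)$ is fiber-determined, $l_1(\Gamma(E_{-2}))$ consists of all sections of $E_{-1}$ with values in $l_1(E_{-2})$. So the truncation of $E$ has the same sections as $A|_U$, and the two are isomorphic by the singular Serre-Swan theorem.
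\end{proof}

\end{document}
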